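\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Link cobordisms and Khovanov homology\\ without movie moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{J}, Magnus Jacobsson proved Khovanov's conjecture that the map on
Khovanov homology induced by a link cobordism is invariant, up to sign, under
isotopy relative to the boundary. We give a short proof in which no movie move
is checked and the Carter--Saito theorem is not used. It rests on one
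algebraic fact: a movie whose surface is a union of discs bounded by an unlink
induces a map that depends only on the boundary. Over a short interval of
time, a fine grid cuts a cobordism into such pieces.

\medskip\noindent
\textbf{AMS Classification}\quad 57K18; 57K45

\noindent
\textbf{Keywords}\quad Khovanov homology, link cobordism, functoriality
\end{abstract}

\section{Introduction}

In \cite{K1}, M~Khovanov lifted the Jones polynomial of an oriented link to a
bigraded homology group $\cH(D)$, computed from a diagram $D$. He went on to
assign a homomorphism to each movie of a link cobordism, by composing maps for
Reidemeister moves and Morse modifications, and conjectured that up to sign
the result depends only on the surface. Jacobsson \cite{J} found that the
boundary must be held fixed, and proved the corrected statement. The purpose
of this paper is to give a simpler proof of his theorem.

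\begin{theorem*}[Theorem \ref{main}, Section \ref{conj}]
An oriented cobordism $\Sigma\subset\R^3\times[0,1]$ between links with
diagrams $D_0$ and $D_1$ induces a homomorphism $\cH(D_0)\to\cH(D_1)$. Up to
an overall sign, it is unchanged by ambient isotopies that keep
$\partial\Sigma$ setwise fixed. This invariant is non-trivial.
\end{theorem*}

All earlier proofs known to us work through a list of movie moves. The
completeness of the list is a theorem of Carter and Saito \cite{CS}, which
depends on a classification of singularities. Jacobsson computes the two sides
of each move. Khovanov \cite{K2} sorts the moves into classes and treats each
class by a rigidity argument for bimodules. Bar-Natan \cite{BN}, whose proof
has become the standard one, uses rigidity for the reversible moves and
computes the five others. Clark, Morrison and Walker \cite{CMW} noticed that
the first and last tangles of each move join up to an unlink, so that the
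relevant group of maps has rank one; see also \cite{LLS}. Blanchet \cite{B},
Ehrig, Tubbenhauer and Wedrich \cite{ETW} and Sano \cite{S} use deformations
of Lee's type to find the scalars by which the two sides of a move differ. A
recent account is \cite{H}.

The proof given here has two steps.
\begin{enumerate}
\item Let $M$ be \emph{any} movie of tangles whose surface is a union of discs
bounded by an unlink. Its map generates the top degree of the homology of that
unlink, which is $\Z$. So the map is determined up to sign by the boundary
(Lemma \ref{disc}).
\item Take any surface in a generic isotopy, a short interval of time, and a
fine grid in the plane. Over each cell of the grid, this surface and all
nearby ones are unions of discs bounded by an unlink (Lemma \ref{grid}). So
the induced map is locally constant along the isotopy.
\end{enumerate}
The first step replaces all the verifications of moves. A reader who grants
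the Carter--Saito theorem, as the earlier proofs do, can stop there. The
second step replaces that theorem too. We never need to know which
degenerations of the diagram occur, and the invariance proof uses no formula
for a Reidemeister map. The outside results it needs are the Reidemeister
invariance of Khovanov's complex and standard general position.

The ingredients of the first step are known, and we include their short
proofs. Lemma \ref{dual} is the duality of \cite{CMW}. Lemma \ref{lee} is due
to Lee \cite{L} and Rasmussen \cite{R1}, and appears over the integers in
\cite{S}; the argument by colourings comes from \cite{BNM,W}. Rasmussen
\cite{R2} and Tanaka \cite{T} used the deformation in a similar way to
evaluate closed surfaces. What we add is the observation that these facts
apply to an arbitrary movie of discs before any invariance is known, and the
cutting argument that this makes possible.

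The paper is arranged as follows. Section \ref{kh} recalls the chain complex,
and Section \ref{lc} the maps induced by cobordisms. The theorem is stated in
Section \ref{conj} and proved in Section \ref{pf}.

\section{Khovanov homology}\label{kh}

\subsection{The Frobenius algebra}

We carry along a parameter $h$. Let $A=\Z[h][X]/(X^2-hX)$, with counit and
coproduct
\[
\epsilon(1)=0,\quad \epsilon(X)=1,\qquad
\Delta(1)=1\otimes X+X\otimes1-h\,1\otimes1,\quad \Delta(X)=X\otimes X .
\]
The elements $1$ and $X$ have degrees $1$ and $-1$, and multiplication by $h$
has degree $-2$. Let $F$ be the associated TQFT over $\Z[h]$. It takes $k$
circles to $A^{\otimes k}$. Cobordisms may carry dots, which act as
multiplication by $X$. A cobordism $G$ with $p$ dots gives a map of degree
$\chi(G)-2p$.

\subsection{The chain complex}

Let $D$ be an oriented diagram with writhe $w(D)$ and $n_-$ negative
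crossings. A \emph{resolution} $u$ is obtained by giving each crossing its
$0$-- or $1$--smoothing (a positive or negative marker in \cite{J}). Let $|u|$
be the number of $1$--smoothed crossings. Let $\det u\cong\Z$ be generated by
the orderings $[\alpha]$ of these crossings, an odd permutation changing the
sign. Then
\[
C(D)=\bigoplus_u F(u)\otimes\det u,\qquad
d(v\otimes[\alpha])=\sum_c F(\text{saddle at }c)(v)\otimes[\alpha c],
\]
where $c$ runs over the $0$--smoothed crossings. An element $v\in F(u)$ has
bidegree
\begin{equation}\label{gr}
i=i(u)=|u|-n_-,\qquad j=\deg v+i+w(D).
\end{equation}
Khovanov homology $\cH^{i,j}(D)$ is the homology of this complex at $h=0$.

\section{Link cobordisms}\label{lc}

\subsection{Cobordisms and their movies}\label{movies}

Let $I=[0,1]$, and let $(x,y,z,t)$ be the coordinates on $\R^3\times I$. A
\emph{link cobordism} is a smooth compact oriented surface
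$\Sigma\subset\R^3\times I$ that meets $\R^3\times\partial I$ transversally in
$\partial\Sigma=L_0\cup L_1$. Its \emph{slice} at time $\tau$ is
$\Sigma\cap\{t=\tau\}$. The projection of the slice to the $xy$--plane is a
\emph{still}. A \emph{multiple point} of a still is a point with more than one
preimage in the slice. We assume that the stills at times $0$ and $1$ are link
diagrams $D_0$ and $D_1$.

A cobordism is \emph{generic} if its stills form a \emph{movie}: they are link
diagrams except at finitely many critical levels, and at each of these one
Reidemeister move, birth, death or saddle takes place in a small disc. In
particular $t$ is a Morse function, and each still has finitely many multiple
points, all of finite multiplicity.

By general position, an arbitrarily small perturbation fixing the boundary
makes any cobordism generic. If the cobordism is already generic outside a
compact interval of times in $(0,1)$, the perturbation can be confined to any
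neighbourhood of that interval.

\subsection{Local maps}\label{local}

This subsection recalls what we need of Bar-Natan's formalism \cite{BN}. Let
$T$ and $T'$ be oriented tangle diagrams in a disc $B$, with the same $2m$
oriented endpoints. Draw $T$ on the bottom of the cylinder $B\times I$ and
$T'$ on the top, and join their endpoints along the side. The result is a link
diagram $\overline TT'$ on a sphere, in which $T$ appears mirrored and with
its orientation reversed.

Resolutions $u$ of $T$ and $u'$ of $T'$ likewise give a collection of circles
$\overline uu'$. A dotted surface $G\subset B\times I$ bounded by these
circles defines an element $F(G)\in F(\overline uu')$. Unions of discs with at
most one dot each give a basis.

If $e$ is a crossingless tangle outside $B$ with the same endpoints, then
$G\cup(e\times I)$ induces a map $F(u\cup e)\to F(u'\cup e)$, of degree
$\deg F(G)-m$. This map depends only on $F(G)$, and linearly. Indeed, cutting
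along a parallel copy of $\partial G$ exhibits the surface as $G$ followed by
a cobordism that does not depend on $G$. For the same reason, stacking
surfaces defines a bilinear composition. Put
\[
\Hom(T,T')=\bigoplus_{u,u'}F(\overline uu')\otimes\Hom(\det u,\det u'),
\]
and give $v\in F(\overline uu')$ the bidegree
\begin{equation}\label{homgr}
i=i(u')-i(u),\qquad j=\deg v-m+i+w(T')-w(T).
\end{equation}
The formula for $d$ defines an element $d_T\in\Hom(T,T)$, and $\Hom(T,T')$ is
a complex with differential $\partial\psi=d_{T'}\psi-(-1)^{i}\psi d_T$.

Let $E$ be a tangle diagram outside $B$ that closes up $T$. Order the
crossings inside $B$ first. On the part of $C(T\cup E)$ belonging to a
resolution $e$ of $E$, we then have $d=(-1)^{|e|}d_T+d_E$. Let
$\psi\in\Hom^{i,j}(T,T')$ act on this part by gluing, with the sign
$(-1)^{i|e|}$. This gives a map $C(T\cup E)\to C(T'\cup E)$ of bidegree
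$(i,j)$, and $\partial\psi$ acts as its graded commutator with $d$. Thus
cycles with $i=0$ give chain maps, which we call \emph{local in $B$}, and
homologous cycles give homotopic chain maps.

A map that is local in $B$ is local in any larger disc. \emph{Maps that are
local in discs with disjoint interiors commute up to an overall sign.} Indeed,
the same surfaces are glued in for either order. If the two maps change $|u|$
by the constants $\delta$ and $\delta'$, the orderings differ by
$(-1)^{\delta\delta'}$.

\subsection{The map induced by a movie}\label{def}

A birth, death, saddle or planar isotopy induces the local map given by its
own trace on each resolution. For Reidemeister moves we quote the invariance
theorem for Khovanov's complex, in the form of
\cite[Sections 4 and 6]{BN}; see \cite{K3} for the algebra $A$.

\begin{theorem*}[Khovanov, Bar-Natan]
For each Reidemeister move $T\to T'$ there is a cycle in $\Hom^{0,0}(T,T')$
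that induces a homotopy equivalence $C(T\cup E)\to C(T'\cup E)$ for every $E$.
\end{theorem*}

Composing these maps along the movie of a generic cobordism gives a chain map
\[
\phi_\Sigma\colon C(D_0)\to C(D_1)
\]
of bidegree $(0,\chi(\Sigma))$. We shall see in Section \ref{discs} that at
$h=0$ it induces the same map on homology, up to sign, as the one defined in
\cite{K1,J}.

In the same way, a movie $M$ of oriented tangles in $B$ from $T$ to $T'$, with
$2m$ fixed endpoints, gives a cycle $\phi_M\in\Hom(T,T')$. Its $j$--degree is
the number of births and deaths minus the number of saddles. This equals
$\chi(M)-m$, where $\chi(M)$ is the Euler characteristic of the surface of
$M$. The boundary of that surface has the diagram $\overline TT'$.

\section{Khovanov's conjecture}\label{conj}

\begin{theorem}\label{main}
Let $\Sigma$ and $\Sigma'$ be generic cobordisms from $L_0$ to $L_1$, related
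by an ambient isotopy that keeps the boundary setwise fixed. Then
$\phi_\Sigma$ is chain homotopic to $\pm\phi_{\Sigma'}$. Consequently every
cobordism $\Sigma$ defines homomorphisms
\[
\cH^{i,j}(D_0)\to\cH^{i,j+\chi(\Sigma)}(D_1),
\]
which up to one overall sign are invariant under such isotopies. The invariant
is non-trivial: it distinguishes two annuli with the same boundary.
\end{theorem}

For a cobordism that is not generic, one uses any small generic perturbation.
Two such perturbations are isotopic, so the first assertion shows that the
choice does not matter.

\section{Proof of the conjecture}\label{pf}

We carry out the two steps of the introduction in turn, and then prove
non-triviality.

\subsection{Discs bounded by an unlink}\label{discs}

\begin{lemma}[Duality]\label{dual}
There is an isomorphism of complexes
$\Hom^{i,j}(T,T')\cong C^{i,j+m}(\overline TT')$.
\end{lemma}

\begin{proof}
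Both sides are cubes with the modules $F(\overline uu')$ at the vertices.
Mirroring exchanges the two smoothings of a crossing, so the edges carry the
same saddle maps up to sign. On both sides every square has an odd number of
minus signs. The two systems of signs therefore differ by a $1$--cocycle on
the cube, and hence by a change of signs at the vertices. Mirroring negates
$i(u)$ and $w(T)$, so the gradings match by \eqref{gr} and \eqref{homgr}.
\end{proof}

\begin{lemma}[Indivisibility]\label{lee}
Put $h=1$. If a generic cobordism $\Sigma$ has no closed component, then the
map induced on homology by $\phi_\Sigma$ is not $k$ times a homomorphism for
any integer $k\neq\pm1$.
\end{lemma}

\begin{proof}
The algebra now has a basis of orthogonal idempotents $e_0=1-X$ and $e_1=X$,
with $\Delta(e_r)=\pm e_r\otimes e_r$ and $\epsilon(e_r)=\pm1$. So $C(D)$ has
a basis of resolutions whose circles are coloured $0$ or $1$. Each basis
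element colours the edges of $D$, and $d$ preserves this colouring. Hence
$C(D)$ is a direct sum of subcomplexes, one for each colouring that occurs.

If the four edges at some crossing have the same colour, the saddle at that
crossing is an isomorphism between two halves of the summand, which is
therefore acyclic. Otherwise every strand changes colour at every crossing.
Then exactly one resolution fits the colouring, and the summand is $\Z$. These
colourings correspond bijectively to the orientations of the link: shade the
plane as a chessboard with the unbounded region white, and direct an edge with
black on its left exactly when its colour is $1$. So the homology is free,
with a basis indexed by orientations.

For a single move, the matrix entry from $o$ to $o'$ is $\pm1$ if $o$ and $o'$
extend to an orientation of the surface of the move, and is $0$ otherwise. For
births, deaths and saddles this follows from $1=e_0+e_1$ and the formulas
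above. Note here that the two edges at a saddle border a common region, so
they have the same colour exactly when their orientations extend over the
saddle. A Reidemeister map is local, so it commutes with multiplication by $X$
at each point outside its disc. It therefore preserves the colours there, and
these determine the orientation. Being diagonal and invertible over $\Z$, it
has diagonal entries $\pm1$.

Multiplying the matrices, we find that the entry of $\phi_\Sigma$ from $o$ to
$o'$ has one term $\pm1$ for each orientation of $\Sigma$ that extends $o$ and
$o'$. Let $o$ and $o'$ come from the given orientation of $\Sigma$. There are
no closed components, so there is exactly one term.
\end{proof}

\begin{definition}
A movie in a disc from $T$ to $T'$ is a \emph{disc movie} if its surface is a
disjoint union of discs and $\overline TT'$ is a diagram of an unlink.
\end{definition}

\begin{lemma}[Disc movies]\label{disc}
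If $M$ and $M'$ are disc movies from $T$ to $T'$, then $\phi_M$ is homologous
to $\pm\phi_{M'}$ in $\Hom(T,T')$.
\end{lemma}

\begin{proof}
Let the unlink have $n$ components. Then $\chi(M)=n$, so by Lemma \ref{dual}
the class of $\phi_M$ lies in the homology of $C(\overline TT')$ in bidegree
$(0,n)$. By Reidemeister invariance the total homology is $A^{\otimes n}$. Its
part of degree $n$ is infinite cyclic, generated by
$\gamma=1\otimes\dots\otimes1$. Write $[\phi_M]=k\gamma$.

Close $M$ up by a stationary tangle outside $B$, and put $h=1$. The resulting
cobordism has no closed component, and its map on homology is $k$ times the
map given by $\gamma$. Lemma \ref{lee} gives $k=\pm1$. The same holds for
$M'$.
\end{proof}

This also shows that our maps are those of \cite{K1,J}. The Morse maps agree
by definition. A Reidemeister move is a disc movie, so its map $\phi$
represents $\pm\gamma$, and $\gamma$ still generates its bidegree at $h=0$.
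The Reidemeister equivalence $\psi$ of \cite[Section 3.3]{J} has bidegree
$(0,0)$ and is local, since it is defined by births, deaths, saddles and
multiplications by $X$ inside the disc. (The factors $(-1)^i$ there disappear,
up to an overall sign, when the crossings in the disc are listed first.) Hence
$\psi\simeq k\phi$ at $h=0$ for some integer $k$. Both maps induce
isomorphisms on $\cH(D)$, which has positive rank because the Jones polynomial
is non-zero. So $k=\pm1$.

\begin{remark}
Each side of a Carter--Saito move consists of at most four standard discs at
different heights, and so is a disc movie. Distant moves commute by Section
\ref{local}. If one quotes \cite{CS}, the proof of invariance is therefore
complete at this point. We now finish it without \cite{CS}.
\end{remark}

\subsection{Cutting a cobordism into discs}

Fix a compact oriented surface $S$ and an identification of $\partial S$ with
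$L_0\cup L_1$. Let $\cE$ be the space of embeddings $S\to\R^3\times I$ that
extend this identification and whose images are link cobordisms. We give $\cE$
the $C^1$ topology. It is open in the affine space of smooth maps $S\to\R^4$
with the given boundary values. For generic $g\in\cE$ we write $\phi_g$ for
$\phi_{g(S)}$.

\begin{definition}
An embedding in $\cE$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $t$ has finitely many critical points, and near each of them it has
the form $\mathrm{const}\pm\xi^2\pm\eta^2$ or $\mathrm{const}+\xi^3\pm\eta^2$
in suitable coordinates;
\item[(b)] the projection of each slice to its still is finite-to-one;
\item[(c)] for each still, only finitely many of the lines $x=r$ and $y=r$
with $r\in\mathbb Q$ contain a multiple point.
\end{enumerate}
\end{definition}

Generic embeddings are admissible. Unlike genericity, admissibility can be
kept up throughout an isotopy.

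\begin{lemma}\label{path}
Every smooth path in $\cE$ can be approximated by paths of admissible
embeddings.
\end{lemma}

\begin{proof}
Condition (a) holds for every member of a generic one-parameter family of
functions \cite{C}. Conditions (b) and (c) hold at $t=0,1$ by assumption. For
$0<t<1$ we use multijet transversality \cite[Theorem II.4.13]{GG}, for
$0$--jets only. It shows that for a residual set of paths, a given system of
more than $2k+1$ independent affine equations on the images of $k$ distinct
interior points of $S$ has no solution at any value of the parameter.

Five points with the same $(x,y,t)$ satisfy $12>11$ equations. This gives (b).
Next fix three distinct rational numbers $r_1,r_2,r_3$. If a still has a
multiple point on each line $x=r_l$, we get six points with equal $t$,
prescribed $x$, and $y$ equal in pairs. These are $5+6+3=14>13$ equations. The
same count holds with $x$ and $y$ exchanged. There are countably many triples,
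so (c) follows.
\end{proof}

The next lemma recognises unlinks without looking at their diagrams.

\begin{lemma}\label{convex}
Let $K\subset\R^4$ be a compact four-dimensional box and
$\rho\colon\R^4\to\R^2$ a linear surjection. Suppose that $\rho$ maps a link
$\Lambda\subset\partial K$ bijectively onto the boundary of a disjoint union
of discs in the interior $\Omega$ of $\rho(K)$. Then $\Lambda$ is an unlink.
\end{lemma}

\begin{proof}
The fibres of $K$ over $\Omega$ are convex polygons, so the part of
$\partial K$ over $\Omega$ is a product $\Omega\times S^1$. Compactly
supported isotopies of $\Omega$ therefore lift to $\partial K$. So we may
assume that the discs are round, and that the first coordinate $\rho_1$ maps
them to disjoint intervals. Between its extreme values, the level sets of the
linear function $\rho_1$ on $\partial K$ are parallel $2$--spheres. These
spheres separate the components of $\Lambda$ from each other. On each
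component $\rho_1$ has just one maximum and one minimum, so each is unknotted.
\end{proof}

\begin{lemma}[Short intervals of time]\label{grid}
Let $f$ be admissible and let $\tau\in I$. There are open neighbourhoods $U$
of $f$ in $\cE$ and $J$ of $\tau$ in $I$ with the following property. If
$g,g'\in U$ are generic and have the same oriented slices outside a compact
subset of $J$, then $\phi_g\simeq\pm\phi_{g'}$.
\end{lemma}

\begin{proof}
Let $\Sigma=f(S)$, and let $L$ be its slice at time $\tau$.

\smallskip\noindent\textbf{Small sheets.}\quad
Let $P$ be a point of the plane. By (b), only finitely many points $q$ of $L$
lie over $P$. Choose disjoint compact intervals $Z_q$ around their heights
$z(q)$. For each $q$ choose a linear map $\rho_q\colon\R^4\to\R^2$ that is
injective on the tangent plane $T_q\Sigma$, on the $xz$--plane and on the
$yz$--plane. Then choose an open disc $V_q\subset\Sigma$ around $q$ (a
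half-disc if $q\in\partial\Sigma$) so small that
\begin{itemize}
\item $z(V_q)$ lies in the interior of $Z_q$;
\item $\rho_q$ embeds $V_q$;
\item $L\cap V_q$ contains no simple closed curve.
\end{itemize}
The last condition can be met by (a), since near $q$ the slice is an arc, a
point, a cross or a cusp. By compactness of $\Sigma$, the point $(P,\tau)$ has
a neighbourhood $N_P$ in $\R^2\times I$ over which $\Sigma$ lies in
$\bigcup_qV_q$.

\smallskip\noindent\textbf{The grid.}\quad
Call a line in the plane \emph{good} if it misses the multiple points of the
still and the images of the critical points of $t$ in the slice, and is
transverse to the projection of the slice. By compactness and Sard's theorem,
the last two conditions hold at time $\tau$ for an open dense set of lines
$x=r$. By (c), the good lines $x=r$ are dense, and so are the good lines
$y=r$.

A good line meets the still in finitely many points. We can therefore form an
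arbitrarily fine finite grid of good lines, whose vertices miss the still, and
whose outer rectangle encloses the projection of all of $\Sigma$. Take it so
fine that, for each cell $B$, the set $B\times\{\tau\}$ lies in some $N_P$.
Now choose $[a,b]=[\tau-\varepsilon,\tau+\varepsilon]\cap I$ so short that
\begin{itemize}
\item each $B\times[a,b]$ lies in some $N_P$;
\item $t$ has no critical value in $[a,b]$ except possibly $\tau$;
\item at all times in $[a,b]$ the lines are good and the vertices miss the
still.
\end{itemize}

\smallskip\noindent\textbf{The pieces.}\quad
Let $\Sigma_B$ be the part of $\Sigma$ over $B\times[a,b]$. It is a compact
surface with corners, contained in $\bigcup_qV_q$. The finite graph
$\Sigma_B\cap L$ has no cycles, so it has a neighbourhood in $\Sigma_B$ that
is a disjoint union of discs. Since the lines are good, $t$ has a
gradient-like vector field on $\Sigma_B$ tangent to the sides. Flowing towards
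the level $\tau$ deforms $\Sigma_B$ into that neighbourhood. So the components
of $\Sigma_B$ are simply connected. As they lie in the $V_q$, they are discs.

The link $\partial\Sigma_B$ lies in
$\partial(B\times[a,b])\times\R=S^2\times\R$. Its parts in different $V_q$ are
separated by spheres of constant $z$. The part in $V_q$ lies on the boundary
of the box $K=B\times Z_q\times[a,b]$, and $\rho_q$ embeds the discs that it
bounds. At a point of these discs, $z$ is not extremal in $K$, and $x$ and $y$
are not both extremal. So $K$ contains a small square centred at the point and
parallel to the $xz$-- or $yz$--plane. Hence $\rho_q$ maps the point into the
interior of $\rho_q(K)$. By Lemma \ref{convex}, $\partial\Sigma_B$ is an
unlink.

\smallskip\noindent\textbf{Nearby surfaces.}\quad
Let $J$ be the interior of $[a,b]$ in $I$. Choose a convex neighbourhood $U$
of $f$ in which the following open conditions persist: the surface projects
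into the outer rectangle, $a$ and $b$ are regular values of $t$, and
throughout $[a,b]$ the lines are good and the vertices miss the still. For
$g\in U$, the straight path from $f$ to $g$ stays transverse to all faces of
each $B\times\R\times[a,b]$. So the pieces of $g(S)$ are isotopic to those of
$\Sigma$, and are again unions of discs bounded by unlinks.

Let $g$ and $g'$ be as in the statement. If necessary, move $a$ and $b$
slightly inwards so that they are not critical levels of the two movies.
During $[a,b]$ every move happens inside a cell. The points of the still on
each side of a cell keep their order, so we may regard them as fixed. Thus $g$
and $g'$ restrict in each cell to disc movies $M_B$ and $M'_B$, with the same
first and last tangles.

Maps that are local in different cells commute up to sign. So over $[a,b]$ the
map of $g$ is, up to sign, the composite of the $\phi_{M_B}$ in a fixed order
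of the cells, and likewise for $g'$. By Lemma \ref{disc}, corresponding
factors are homotopic up to sign. Outside $[a,b]$ the two movies coincide.
\end{proof}

\subsection{Invariance and non-triviality}

\begin{proof}[Proof of invariance]
Let $f$ be admissible. We first show that all generic $g,g'$ close enough to
$f$ satisfy $\phi_g\simeq\pm\phi_{g'}$. We use the usual device of breaking an
isotopy into steps with small support.

Cover $I$ by finitely many of the sets $J$ of Lemma \ref{grid}, and let $U$ be
the intersection of the corresponding neighbourhoods of $f$. Choose $N$ so
that every closed subinterval of $I$ of length at most $3/N$ lies in one of
these sets, and put $t_k=k/N$. For $0<k<N$, let $\lambda_k\colon I\to[0,1]$ be
smooth, equal to $1$ near $[0,t_{k-1}]$ and to $0$ near $[t_{k+1},1]$. If $g$
and $g'$ are close enough to $f$, then
\[
g_k=g+(\lambda_k\circ t\circ f)\,(g'-g)
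\]
lies in $U$, has the slices of $g'$ near $[0,t_{k-1}]$, and has the slices of
$g$ near $[t_{k+1},1]$. Perturb $g_k$ within $U$, between these two ranges of
time, to make it generic. Put $g_0=g$ and $g_N=g'$. Then $g_k$ and $g_{k+1}$
have the same slices outside $[t_{k-1},t_{k+2}]$. Applying Lemma \ref{grid} to
each such pair gives $\phi_g\simeq\pm\phi_{g'}$.

Let $\Phi(f)$ be this common homotopy class, taken up to sign. Generic
embeddings are dense, so $\Phi$ is a well-defined and locally constant
function on the admissible embeddings. If $f$ is generic, then $\Phi(f)$ is
the class of $\pm\phi_f$.

An isotopy as in Theorem \ref{main} gives a path of embeddings of $S$. It
moves $\partial S$ by an isotopy of $\partial S$, which extends over $S$.
After reparametrising, we may therefore assume that the path lies in $\cE$. By
Lemma \ref{path} there is a path of admissible embeddings so close to it that
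$\Phi$ takes the same values at corresponding ends. Along the new path $\Phi$
is constant. Hence $\phi_\Sigma\simeq\pm\phi_{\Sigma'}$.
\end{proof}

\begin{lemma}
There are two annuli with the same boundary whose maps on $\cH$ differ by more
than a sign.
\end{lemma}

\begin{proof}
We use Jacobsson's example. Let $Q$ be the connected sum of a trefoil and its
mirror image. The graded Euler characteristic of $\cH(Q)$ is
$-q^{7}+2q+2q^{-1}-q^{-7}$, so $\cH(Q)$ has rank at least $6$. The annulus
$Q\times I$ induces the identity. Since $Q$ is slice, there is a concordance
from $Q$ to the unknot. Following it by its reverse gives a second annulus
from $Q$ to $Q$. Its map factors through the homology of the unknot, and so
has rank at most $2$. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
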